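\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\sg}{\operatorname{sg}}

\begin{document}
\title{Locally toroidal polytopes of rank six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"unbaum's problem asks which universal regular polytopes with toroidal facets or vertex-figures exist, and which of them are finite. We study it in rank six, the highest rank in which it arises. We show that, for each of the three Schl\"afli types, the universal polytope exists and is infinite whenever its toroids have parameter at least $5$. For the type $\{3,3,3,4,3\}$, we prove the conjecture of McMullen and Schulte for all parameter vectors but two. When the parameters are at least $12$, we show that the automorphism group is hyperbolic and virtually special. It follows that there are infinitely many finite regular polytopes, and infinitely many finite chiral polytopes, with the prescribed facets and vertex-figures.
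\end{abstract}

\maketitle

\section{Introduction}

An abstract polytope is \emph{locally toroidal} if its facets and vertex-figures are spheres or tori, and are not all spheres. The problem of classifying the regular ones goes back to Gr\"unbaum~\cite{Gru} and occupies Chapters 10--12 of the monograph~\cite{ARP}. Among the regular polytopes with given facets $\mathcal F$ and vertex-figures $\mathcal V$, if there are any, a universal one $\{\mathcal F,\mathcal V\}$ covers all the others. The problem is to decide when it exists and when it is finite.

Locally toroidal regular polytopes have rank $4$, $5$ or $6$. Up to duality, the candidates of rank six are
\begin{align*}
\PP^{\rm I}_{\bs}&=\bigl\{\{3,3,3,4\},\{3,3,4,3\}_{\bs}\bigr\},\\
\PP^{\rm II}_{\bs,\bt}&=\bigl\{\{3,3,4,3\}_{\bs},\{3,4,3,3\}_{\bt}\bigr\},\\
\PP^{\rm III}_{\bt,\bu}&=\bigl\{\{3,4,3,3\}_{\bt},\{4,3,3,4\}_{\bu}\bigr\}.
\end{align*}
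Each toroid is described by a vector $\bs=(s^k,0^{4-k})$, where $s\geq2$ and $k\in\{1,2\}$. For $\{4,3,3,4\}$, the value $k=4$ also occurs. We call $s$ the \emph{parameter} of the toroid and write $|\bs|^2=ks^2$.

McMullen and Schulte~\cite{MS96,ARP} listed finite examples in each family. In the first family these are $\bs=(2,0,0,0)$, $(2,2,0,0)$ and $(3,0,0,0)$, and they conjectured that $\PP^{\rm I}_{\bs}$ exists and is infinite for every other $\bs$. Schulte and Weiss~\cite{SW} record this conjecture and describe the rank six problem as wide open. Since then, Monson and Schulte~\cite{MoSc} have obtained many finite locally toroidal polytopes by modular reduction, a method which ties the two toroids to a common modulus. Pasechnik~\cite{Pas} has corrected the list for the second family and added a finite universal polytope to it.

Our first result settles the problem as soon as the toroids are not very small.

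\begin{thmalpha}\label{thm:A}
The following universal polytopes exist and are infinite:
\begin{enumerate}
\item $\PP^{\rm I}_{\bs}$, if $|\bs|^2\geq25$;
\item $\PP^{\rm II}_{\bs,\bt}$ and its dual $\PP^{\rm II}_{\bt,\bs}$, if $|\bs|^2\geq32$ and $|\bt|^2\geq16$, or if $\bs=\bt=(5,0,0,0)$;
\item $\PP^{\rm III}_{\bt,\bu}$, if $|\bt|^2\geq16$ and $|\bu|^2\geq32$, or if both parameters are at least $4$.
\end{enumerate}
In particular, in all three families, the polytope exists and is infinite whenever its parameters are at least $5$.
\end{thmalpha}

We record the proof here as a guide to the paper.

\begin{proof}
Theorem~\ref{thm:large} treats $|\bs|^2\geq32$ in (1), and the first alternatives in (2) and (3). The cases of (3) that remain have $\bu=(4,0,0,0)$ or $(5,0,0,0)$, and are treated in Proposition~\ref{prop:cubic}. The cases of (1) and (2) that remain involve only the vector $(5,0,0,0)$. For these, existence is Proposition~\ref{prop:modular} and infiniteness is Theorem~\ref{thm:five}.
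\end{proof}

Proposition~\ref{prop:modular} also shows that $\PP^{\rm I}_{\bs}$ exists whenever $s\geq 3$. This gives the following.

\begin{thmalpha}\label{thm:B}
The polytope $\PP^{\rm I}_{\bs}$ exists for every $\bs$. The conjecture of McMullen and Schulte holds for every $\bs$, except possibly $(3,3,0,0)$ and $(4,0,0,0)$.
\end{thmalpha}

When the universal polytope is infinite, one wants to know whether any finite polytope has the same facets and vertex-figures. For two toroids with coprime parameters, there is no common modulus by which to reduce. We show that no arithmetic relation between the parameters is needed. The result extends to two-orbit polytopes. Recall that a polytope is of \emph{class $2_J$} if it has two orbits of flags, and $i$-adjacent flags lie in the same orbit exactly when $i\in J$. The class $2_\emptyset$ consists of the chiral polytopes.

\begin{thmalpha}\label{thm:C}
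Let $\PP$ belong to one of the three families, with all parameters at least $12$. Then its automorphism group $\Gamma$ is hyperbolic and virtually compact special. There are infinitely many finite regular polytopes, and infinitely many finite chiral polytopes, with the same facets and vertex-figures as $\PP$.

More generally, there are infinitely many such polytopes of class $2_J$ whenever $\Gamma$ has a subgroup of index two that contains the $i$-th distinguished generator exactly for $i\in J$.
\end{thmalpha}

These results fall short of a complete classification. We do not decide the two cases excluded from Theorem~\ref{thm:B}. In the second and third families, we leave out infinitely many pairs in which one toroid is small.

Our starting point is the work of Piedade and Tranchida~\cite{PT}, who use Dehn filling of right-angled Coxeter groups to construct infinite two-orbit polytopes, and who point out that finite examples are harder to obtain. The groups in Gr\"unbaum's problem are Dehn fillings of hyperbolic reflection groups. That sufficiently long fillings are nonpositively curved is the principle behind the Gromov--Thurston $2\pi$ theorem and its extensions by Mosher and Sageev and by Fujiwara and Manning~\cite{FM}. We use piecewise Euclidean metrics, which reach smaller toroids. For $(5,0,0,0)$ we construct an explicit cocycle, following Millson's idea~\cite{Mil} of counting intersections with totally geodesic hypersurfaces.

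The malnormal special quotient theorem of Wise~\cite{Wise} applies only to fillings contained in suitable subgroups of finite index, so it does not reach coprime parameters. We therefore cubulate $\Gamma$ directly, joining opposite mirrors in the way that opposite edges are joined in~\cite{Wise04}. The step from regular to two-orbit polytopes is the one in~\cite{PT}, carried out in finite quotients.

\subsection{Structure of the Paper}
Section~\ref{sec:background} places the three families inside one Coxeter group and states the results we quote. Section~\ref{sec:quotients} gives a curvature criterion for a universal polytope to exist and be infinite, and Section~\ref{sec:links} verifies it. Section~\ref{sec:five} deals with the vector $(5,0,0,0)$. Theorem~\ref{thm:C} is proved in Section~\ref{sec:finite}.

\section{Background}\label{sec:background}

\subsection{Universal polytopes}\label{sec:universal}
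Let $G=\langle\sigma_0,\dots,\sigma_5\rangle$ be the string Coxeter group of one of the three types. Put
\[
G_F=\langle\sigma_0,\dots,\sigma_4\rangle,\qquad G_V=\langle\sigma_1,\dots,\sigma_5\rangle,\qquad G_{FV}=\langle\sigma_1,\dots,\sigma_4\rangle.
\]
The group of a toroid is the quotient of $G_F$ or $G_V$ by an invariant lattice of translations. For the vector $(s^k,0^{4-k})$, this lattice is generated by the conjugates of the $s$-th power of a product of $k$ mutually orthogonal shortest translations.

Let $N$ be the normal closure in $G$ of the one or two lattices involved, and let $\Gamma=G/N$. By \cite[Sections 2E and 4A]{ARP}, the universal polytope exists if and only if
\begin{enumerate}
\item[(P1)] the images of $G_F$ and $G_V$ in $\Gamma$ are the groups of the prescribed facet and vertex-figure, and
\item[(P2)] these images intersect in the image of $G_{FV}$.
\end{enumerate}
Its automorphism group is then $\Gamma$.

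\subsection{The group $[3,3,3,4,3]$}\label{sec:W}
Write $W=[3,3,3,4,3]=\langle\rho_0,\dots,\rho_5\rangle$. This is the group of a honeycomb of hyperbolic $5$-space by ideal cross-polytopes.

Let $D_4\subset\ZZ^4$ be the lattice of vectors with even coordinate sum, and let $D_4^*=\ZZ^4\cup(\ZZ+\frac12)^4$ be its dual. The \emph{roots} of $D_4$ are the vectors $\pm e_i\pm e_j$. The stabilizer in $W$ of a vertex is $D_4\rtimes F_4$, where $F_4=[3,4,3]$. It acts on the tessellation $\{3,3,4,3\}$ of $\RR^4$. The vertex set of this tessellation is $D_4$, and its cells are cross-polytopes of circumradius $1$ centred at the points of $D_4^*\setminus D_4$.

The other two Coxeter groups are subgroups of $W$, see~\cite{JKRT}. To describe them, give the base cross-polytope the vertices $\pm f_1,\dots,\pm f_5$, and let $\tau_i$ be the reflection negating $f_i$. Then $\rho_0,\dots,\rho_3$ are the transpositions $(12),\dots,(45)$, we have $\rho_4=\tau_5$, and $\rho_5$ is the reflection in the face $f_1\cdots f_5$.

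We have $W=K\rtimes S_5$, where $K=\langle\rho_5,\tau_1,\dots,\tau_5\rangle$ has as fundamental domain the cone over this face from the centre. The subgroups $K\rtimes S_{\{2,3,4,5\}}$ and $K\rtimes(S_{\{1,2\}}\times S_{\{3,4,5\}})$ are reflection groups of simplices, namely
\begin{align*}
[3,3,4,3,3]&=\langle(23),(34),(45),\tau_5,\rho_5,\tau_1\rangle,\\
[3,4,3,3,4]&=\langle(34),(45),\tau_5,\rho_5,\tau_1,(12)\rangle.
\end{align*}
Their subgroups $G_F$ and $G_V$ are the stabilizers of $f_1$ and $f_2$ in the first case, and of $f_2$ and $f_3$ in the second.

The translations of $W$ at $f_i$ map onto the Klein four-group on the other four indices, with kernel $2D_4^*$. Hence the translation lattice of either subgroup at $f_2$ is $2D_4^*$. That of $[3,4,3,3,4]$ at $f_3$ contains $2D_4^*$ with index two, so we may take it to be the cubic lattice $Q$ spanned by $e_1\pm e_2$ and $e_3\pm e_4$. The lattices defining the toroids are therefore as follows.
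\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
 & k=1 & k=2 & k=4\\ \hline
\{3,3,4,3\}_{\bs} & sD_4 & 2sD_4^* & \\
\{3,4,3,3\}_{\bt} & 2tD_4^* & 2tD_4 & \\
\{4,3,3,4\}_{\bu} & uQ & 2uD_4^* & 2uD_4
\end{array}
\end{equation}

\subsection{Nonpositive curvature}
We follow~\cite{BH}. All our complexes have finitely many isometry types of cells. A piecewise Euclidean complex is locally CAT(0) if and only if its vertex links are CAT(1). A locally CAT(1) piecewise spherical complex is CAT(1) if and only if it has no closed geodesic shorter than $2\pi$ \cite[Chapter II.5]{BH}. A nonpositively curved complex of groups is developable, and its simply connected development is CAT(0) \cite[III.$\mathcal C$.4.17]{BH}.

We also need two results of Moussong.

\begin{thm}[{\cite[Theorem 12.3.3 and Lemma I.7.4]{Davis}}]\label{thm:moussong}\leavevmode
\begin{enumerate}
\item The Davis complex of a Coxeter system is CAT(0), whatever positive edge lengths are assigned to the generators.
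\item A piecewise spherical simplicial complex with edges of length at least $\pi/2$ is CAT(1) if and only if it is \emph{metric flag}. This means that pairwise adjacent vertices span a simplex whenever the cosines of their distances form a positive definite matrix.
\end{enumerate}
\end{thm}

\subsection{Virtually special groups}
We use these groups only through the following facts.

\begin{thm}\label{thm:special}
Let $\Gamma$ be a hyperbolic group.
\begin{enumerate}
\item Suppose that $\Gamma$ acts geometrically on a CAT(0) space and preserves a locally finite family of convex walls. If the number of walls separating two points grows at least linearly with their distance, then $\Gamma$ acts geometrically on a CAT(0) cube complex~\cite{Sag,HW}.
\item If $\Gamma$ acts geometrically on a CAT(0) cube complex, then it is virtually compact special, and hence residually finite~\cite{Agol}.
\item Suppose that $\Gamma$ is virtually compact special. Let $a,b\in\Gamma$ have infinite order, with no nontrivial power of $a$ conjugate to a power of $b$. Then there is $\kappa\geq1$ such that, for all $e,e'\geq1$, the images of $a$ and $b$ in some finite quotient have orders $\kappa e$ and $\kappa e'$ \cite{Wise,Shep}.
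\end{enumerate}
\end{thm}

\section{Quotients of Wythoff complexes}\label{sec:quotients}

Let $(R,S)$ be a Coxeter system and let $A\subseteq S$. In the Davis complex, give the edges with type in $A$ length $1$ and the other edges length $\varepsilon$. The cell of a finite parabolic subgroup is then the convex hull of an orbit, whose base point has distance $1/2$ or $\varepsilon/2$ from each simple mirror. Identifying barycentric subdivisions affinely, we obtain metrics $d_\varepsilon$ on one space.

For $\varepsilon=0$, the same recipe gives a pseudometric $d_0$. Its metric quotient is a piecewise Euclidean complex, the \emph{Wythoff complex} $X(R,A)$. Its vertices are the cosets of $\langle S\setminus A\rangle$. It need not be locally finite.

\begin{lemma}\label{lem:wythoff}
The complex $X(R,A)$ is CAT(0).
\end{lemma}

\begin{proof}
Fix points $x,y$ of the Davis complex and chambers containing them. For $\varepsilon>0$, half-spaces and cells are convex. The $d_\varepsilon$-geodesic from $x$ to $y$ therefore lies in every half-space containing both chambers, and so in a finite subcomplex independent of $\varepsilon$. It meets each cell in a single segment.

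Thus $d_\varepsilon(x,y)$ is the least length of a path in a fixed compact family of polygonal paths. Lengths depend continuously on the path and on $\varepsilon\geq0$, so $\liminf_{\varepsilon\to0} d_\varepsilon(x,y)\geq d_0(x,y)$. Applying the same continuity to an arbitrary polygonal path gives $\limsup_{\varepsilon\to0} d_\varepsilon(x,y)\leq d_0(x,y)$. The CAT(0) four-point condition passes to the limit, and the result follows from Theorem~\ref{thm:moussong}(1) and \cite[II.3.9]{BH}.
\end{proof}

Now let a group $G$ act by cellular isometries on a CAT(0) piecewise Euclidean complex $X$, with finitely many orbits of cells. For each vertex $v$, let $N_v\trianglelefteq G_v$ act freely on $\Lk(v)$, with $N_{gv}=gN_vg^{-1}$. Let $N$ be the subgroup generated by all the $N_v$.

\begin{prop}\label{prop:filling}
Suppose that every $\Lk(v)/N_v$ is CAT(1). Then $X/N$ is CAT(0), with these vertex links. Moreover, $N\cap G_v=N_v$ for each vertex $v$, and $N$ acts freely away from the vertices.
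\end{prop}

\begin{proof}
Take the complex of groups of the action of $G$ on the barycentric subdivision of $X$. Replace $G_v$ by $G_v/N_v$ at the original vertices. The structure maps remain injective because $N_v$ acts freely on $\Lk(v)$.

The local development at $v$ is now a cone over $\Lk(v)/N_v$, and the other local developments are unchanged. So the new complex of groups is nonpositively curved, and its local groups embed in its fundamental group. That group is $G/N$, and the development is $X/N$.
\end{proof}

The hypothesis holds whenever every nontrivial element of $N_v$ moves every point of $\Lk(v)$ by at least $2\pi$. Indeed, a shorter closed geodesic would then lift to a closed geodesic of $\Lk(v)$.

\begin{coro}\label{cor:polytope}
In the setting of Proposition~\ref{prop:filling}, let $v$ be a vertex and let $w\neq v$ be a point of a cell containing $v$. Then the images of $G_v$ and $G_w$ in $G/N$ intersect in the image of $G_v\cap G_w$. If this intersection is not the whole image of $G_w$, and $G_v$ fixes no point of $\Lk(v)/N_v$, then $G/N$ is infinite.
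\end{coro}

\begin{proof}
The segment $[v,w]$ projects to the unique geodesic between the images $\bar v$ and $\bar w$. An element fixing both points fixes the direction of this geodesic in $\Lk(v)/N_v$. It therefore lifts to $G_v\cap G_w$.

If $G_v$ fixes no direction at $\bar v$, then $\bar v$ is its only fixed point in $X/N$. If $G/N$ were finite, it would fix a point \cite[II.2.8]{BH}, necessarily $\bar v$. The image of $G_w$ would then lie in that of $G_v$.
\end{proof}

\section{The vertex links}\label{sec:links}

Let $X=X(W,\{\rho_0\})$. This is the honeycomb $\{3,3,3,4,3\}$ with every cell made a regular Euclidean cross-polytope, and it is CAT(0) by Lemma~\ref{lem:wythoff}.

A vertex link $E$ is the tessellation $\{3,3,4,3\}$ of $\RR^4$, with a piecewise spherical CAT(1) metric. In orthonormal coordinates centred at a cell, that cell is $\{x:\sum|x_i|\leq1\}$. Distances within it are the angles between the vectors $\hat x=(1,x)\in\RR^5$.

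If $\beta$ is a root of $D_4$ or a unit vector of $D_4^*$, and $k\in\ZZ$, then the hyperplane $H_k=\{\beta\cdot x=k\}$ is the mirror of a reflection of $E$. We call $\beta\cdot x$ the \emph{height} of $x$.

\begin{prop}\label{prop:width}
The distance in $E$ between $H_k$ and $H_{k+1}$ is at least
\begin{enumerate}
\item $\pi/6$, if $\beta$ is a root of $D_4$;
\item $\pi/4$, if $\beta$ is a unit vector of $D_4^*$.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $k=0$. Consider a path from $H_0$ to $H_1$ whose interior lies strictly between them. We will choose a point $x$ on it, at distances $d_0$ and $d_1$ from the two mirrors, and we may assume that $d_0,d_1<\pi/2$. For $\theta\leq\pi/2$, the inequality $d_0+d_1\geq\theta$ follows from
\begin{equation}\label{eq:sine}
\sin^2d_0+\sin^2d_1+2\cos\theta\,\sin d_0\sin d_1\geq\sin^2\theta.
\end{equation}
Indeed, the left side is increasing in $d_0$ and $d_1$, and equality holds when $d_0+d_1=\theta$.

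(1) The cells meeting the open slab have their centres at height $0$ or $1$. In the coordinates of any cell, $\beta$ has the form $\pm e_i\pm e_j$. If the path stays in cells of one kind, let $x$ be its endpoint on the mirror not containing their centres. Otherwise let $x$ be a point of the path that lies in cells of both kinds.

In either case, $x$ is a convex combination, with weights $\lambda_i$, of pairwise adjacent vertices of heights $0$ and $1$. Let $y$ be the height of $x$. Since edges have squared length $2$, in the coordinates of any cell containing $x$ we have
\[
1-|x|^2=2\sum_{i<j}\lambda_i\lambda_j\geq2y(1-y),\qquad\text{so}\qquad|\hat x|^2\leq2(1-y+y^2).
\]
The distance from $x$ to a mirror through the centre of its cell is half the distance to its mirror image. As cells are convex, it can be computed inside the cell. Thus $\sin d_0=y/(\sqrt2|\hat x|)$ and $\sin d_1=(1-y)/(\sqrt2|\hat x|)$. Since
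\[
y^2+(1-y)^2+\sqrt3\,y(1-y)\geq1-y+y^2,
\]
we obtain \eqref{eq:sine} for $\theta=\pi/6$.

(2) By symmetry, $\beta=e_1$. The cells meeting the open slab have their centres at height $0$, $\frac12$ or $1$. A cell centred on one mirror touches the other mirror only at a vertex, and all its neighbours have centres of half-integral height. So the path contains a point $x$ of a cell $C$ centred at height $\frac12$.

Choose coordinates on $C$ such that its vertices $-e_i$ lie on $H_0$ and its vertices $e_i$ lie on $H_1$. Put
\[
\xi=\tfrac12\Bigl(1+\sum x_i\Bigr),\quad\eta=1-\xi,\quad a=\max(0,x_1,\dots,x_4),\quad b=\max(0,-x_1,\dots,-x_4).
\]
We claim that
\begin{equation}\label{eq:support}
5|\hat x|\sin d_0\geq p:=4\xi+a,\qquad5|\hat x|\sin d_1\geq q:=4\eta+b.
\end{equation}

In the Euclidean cone over $E$, which is CAT(0), let $h$ be the distance to the cone over $H_0$. This function is convex and $1$-Lipschitz, and $h(\hat x)=|\hat x|\sin d_0$. Near the interior of the facet $C\cap H_0$ it equals $2\xi/\sqrt5$. Hence $h\geq2\xi/\sqrt5\geq4\xi/5$ on $C$.

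The neighbour $C'$ of $C$ across the facet with vertices $e_1,-e_2,-e_3,-e_4$ is bisected by $H_0$. On the half of $C'$ next to $C$, the function $h$ is linear with unit gradient. Its values at these four vertices are $1,0,0,0$. In the coordinates of $C$, exactly two linear functions of $\hat x$ have unit gradient and these values, namely
\[
x_1\qquad\text{and}\qquad\tfrac15(2+3x_1+2x_2+2x_3+2x_4)=\tfrac15(4\xi+x_1).
\]
The first is the mirror image of the function on $C'$, so the second is its continuation across the facet.

At an interior point of the facet, $h$ decreases at unit rate along minus this gradient. As $h$ is $1$-Lipschitz, this gradient is its only subgradient there. Convexity gives $h\geq(4\xi+x_1)/5$ on $C$. Now \eqref{eq:support} follows by symmetry.

The positive coordinates of $x$ sum to at most $\xi$, and the negative ones to at least $-\eta$. Hence $a\leq\xi$, $b\leq\eta$ and $|\hat x|^2\leq(\xi+\eta)^2+a\xi+b\eta$. Therefore
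\begin{multline*}
2p^2+2q^2+2\sqrt2\,pq-25|\hat x|^2\\
\geq(\xi-a)(7\xi-2a)+(\eta-b)(7\eta-2b)+2\sqrt2\,pq-50\xi\eta.
\end{multline*}
If $a\geq\xi/2$ or $b\geq\eta/2$, then $2\sqrt2\,pq\geq36\sqrt2\,\xi\eta\geq50\xi\eta$, and the right side is nonnegative. Otherwise it is at least $3\xi^2+3\eta^2-5\xi\eta\geq0$. This proves \eqref{eq:sine} for $\theta=\pi/4$.
\end{proof}

\begin{coro}\label{cor:displacement}
Every nonzero translation in $nD_4$ moves every point of $E$ by at least $n\pi/3$. Every nonzero translation in $2nD_4^*$ moves every point by at least $n\pi/2$.
\end{coro}

\begin{proof}
Extend a path from $x$ to $x+\lambda$ periodically. If $\beta\cdot\lambda>0$, then a period that starts on a mirror $H_k$ crosses $\beta\cdot\lambda$ slabs. A nonzero vector of $D_4$ has product at least $2$ with some root. A nonzero vector of $D_4^*$ has product at least $1$ with some unit vector of $D_4^*$. In both cases we find $\beta$ with $\beta\cdot\lambda\geq2n$, and Proposition~\ref{prop:width} applies.
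\end{proof}

\begin{thm}\label{thm:large}
If $|\bs|^2\geq32$, $|\bt|^2\geq16$ and $|\bu|^2\geq32$, then $\PP^{\rm I}_{\bs}$, $\PP^{\rm II}_{\bs,\bt}$ and $\PP^{\rm III}_{\bt,\bu}$ exist and are infinite. In each case the automorphism group acts geometrically on the CAT(0) complex $X/N$.
\end{thm}

\begin{proof}
Let the Coxeter group $G\leq W$ act on $X$, and let $N_v$ be the lattice of the toroid at $v$. By \eqref{eq:table}, each $N_v$ is contained in $nD_4$ for some $n\geq6$, or in $2nD_4^*$ for some $n\geq4$. By Corollary~\ref{cor:displacement}, Proposition~\ref{prop:filling} applies, and it gives (P1).

The groups $G_F$ and $G_V$ are the stabilizers of two adjacent vertices or, in the first family, of the centre and a vertex of a cell. A vertex stabilizer fixes no point of the torus $E/N_v$, since it contains translations outside $N_v$. Corollary~\ref{cor:polytope} now gives (P2) and shows that $G/N$ is infinite. The action on $X/N$ has finite stabilizers and finitely many orbits of cells.
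\end{proof}

For the cubic toroids we can go further by filling them with products of polygons.

\begin{prop}\label{prop:cubic}
Let $\bu=(u,0,0,0)$ with $u\geq4$, and let $\bt$ have parameter $t\geq4$. Then $\PP^{\rm III}_{\bt,\bu}$ exists and is infinite.
\end{prop}

\begin{proof}
We work with the dual, of type $\{4,3,3,4,3\}$. Let $R$ be the Coxeter group with generators $c$, $a_i$, $b_i$ for $1\leq i\leq4$, in which $a_ib_i$ has order $u$, $b_ic$ has order $3$, and all other pairs commute. Let $S_4$ permute the indices, and put
\[
(\sigma_0,\dots,\sigma_5)=\bigl(a_1,(12),(23),(34),b_4,c\bigr).
\]
Comparing presentations shows that $R\rtimes S_4$ is the quotient of $[4,3,3,4,3]$ by the relation $(\sigma_0\sigma_1\sigma_2\sigma_3\sigma_4\sigma_3\sigma_2\sigma_1)^u=1$, which defines $\{4,3,3,4\}_{\bu}$.

This group acts on the CAT(0) complex $X(R,\{a_1,\dots,a_4\})$. The cells are products of segments, $u$-gons and, when $u\leq5$, copies of $\{u,3\}$ and $\{u,3,3\}$. They are simple polytopes whose $2$-faces are squares and $u$-gons. So a vertex link $E'$ is a CAT(1) simplicial complex with edges of length at least $\pi/2$. By Theorem~\ref{thm:moussong}(2), it is metric flag.

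The vertex stabilizer is $\langle\sigma_1,\dots,\sigma_5\rangle\cong D_4\rtimes F_4$, and the vertices of $E'$ are identified with $D_4$. Squares join vertices differing by a root, and $u$-gons join opposite vertices of a cell of $\{3,3,4,3\}$. Thus every edge vector has product at most $2$ with every root.

In these coordinates the lattice $N_v$ of the second toroid lies in $tD_4$. Each of its nonzero vectors has product at least $8$ with some root, so it is not a sum of three or fewer edge vectors. It follows that $N_v$ acts freely, that $E'/N_v$ is simplicial, and that its complete subgraphs lift to $E'$. Hence $E'/N_v$ is metric flag, and so CAT(1).

The group $\langle\sigma_0,\dots,\sigma_4\rangle$ is the stabilizer of the centre of a product of four $u$-gons. The vertex stabilizer is transitive on the vertices of $E'/N_v$, which is not a simplex, so it fixes no point there. Proposition~\ref{prop:filling} and Corollary~\ref{cor:polytope} complete the proof.
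\end{proof}

\section{The vector $(5,0,0,0)$}\label{sec:five}

For $\bs=(5,0,0,0)$, the torus $E/N_v$ contains essential loops of length $5\pi/3$, and the argument above fails. We turn to the reflection representation of $W$.

Let $L=D_4\oplus\ZZ^2$, with the form
\[
\langle(x;a,b),(x';a',b')\rangle=x\cdot x'-ab'-a'b.
\]
The reflection $\rho_0$ has root $\alpha_0=(0;-1,1)$ and exchanges $a$ and $b$. The group $F_4$ acts on $x$, and $y\in D_4$ acts by
\[
T_y(x;a,b)=\bigl(x+ay;\,a,\ b+x\cdot y+\tfrac12a|y|^2\bigr).
\]
The base vertex is $\delta=(0;0,1)$, and its neighbours are the vectors $\delta_p=(p;1,\frac12|p|^2)$ with $p\in D_4$. The roots of norm $2$ of the stabilizer of $\delta$ are the vectors $(\alpha;0,j)$, where $\alpha$ is a root of $D_4$ and $j\in\ZZ$. Such a root is positive when the function $p\mapsto\alpha\cdot p-j$ is positive on the fundamental alcove.

Existence follows by modular reduction, in the manner of~\cite{MoSc}.

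\begin{prop}\label{prop:modular}
The polytope $\PP^{\rm I}_{\bs}$ exists whenever $s\geq3$, and $\PP^{\rm II}_{\bs,\bs}$ exists for $\bs=(5,0,0,0)$.
\end{prop}

\begin{proof}
Let $M=sL$ if $k=1$ and $M=2sL^*$ if $k=2$. By the formula for $T_y$, the kernel of the action of $D_4\rtimes F_4$ on $L/M$ is exactly $sD_4$ or $2sD_4^*$, respectively. So $\Gamma$ acts on $L/M$, and the group of the toroid acts faithfully.

The vertices of the base cross-polytope are $\delta$, the eight vectors $\delta_{e_1\pm e_i}$, and $(2e_1;2,0)$. They are distinct modulo $M$. So the facet group acts faithfully, and those of its elements that fix $\delta$ modulo $M$ lie in $G_{FV}$. This gives (P1) and (P2).

For the second polytope, act on $L/5L$. Both toroid groups act faithfully, because $2D_4^*\cap5D_4=10D_4^*$. An element of both groups fixes $\delta$ and $\delta_0$ modulo $5$. Its translation part at $\delta$ is therefore trivial, and it lies in $F_4=G_{FV}$.
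\end{proof}

\begin{thm}\label{thm:five}
For $\bs=(5,0,0,0)$, the polytopes $\PP^{\rm I}_{\bs}$ and $\PP^{\rm II}_{\bs,\bs}$ are infinite.
\end{thm}

\begin{proof}
Let $N$ be the normal closure of $5D_4$ in $W$. Since $10D_4^*\subset5D_4$, the group of $\PP^{\rm II}_{\bs,\bs}$ maps onto a subgroup of finite index in $W/N$. It thus suffices to find an action of $W/N$ with an infinite orbit.

Let $\Omega=\{\omega\in L/5L:\langle\omega,\omega\rangle=2\}$. Let $\sg$ be the odd function on $\ZZ/5\ZZ$ with $\sg(1)=\sg(2)=1$. For a root $r$ of $W$ of norm $2$ and $\omega\in\Omega$, define
\[
c(r,\omega)=\sg\langle r,\omega\rangle-25\,[r\equiv\omega]+25\,[r\equiv-\omega],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. This function is $W$-invariant and odd in $r$. Hence
\[
w(\omega,n)=\Bigl(w\omega,\ n+\sum_{r>0,\ wr<0}c(r,\omega)\Bigr)
\]
defines an action of $W$ on $\Omega\times\ZZ$, where the sum is over roots of norm $2$. Indeed, the sum adds up the weights of the mirrors crossed by any gallery from the base chamber to its image under $w^{-1}$, and crossings in opposite directions cancel.

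We show that $N$ acts trivially. Let $\omega=(x;a,b)$ and $y\in D_4$. For each root $\alpha$ of $D_4$ with $\alpha\cdot y>0$, the translation $T_{5y}$ inverts $(\alpha;0,j)$ for $5(\alpha\cdot y)$ consecutive values of $j$. It therefore fixes $\omega$ and increases $n$ by
\[
\tfrac12\,y\cdot\sum_\alpha F(\alpha)\,\alpha,\qquad\text{where }F(\alpha)=\sum_{j\bmod5}c\bigl((\alpha;0,j),\omega\bigr).
\]
We have $\langle(\alpha;0,j),\omega\rangle=\alpha\cdot x-ja$, so $F=0$ if $a\neq0$. If $a=0$, then $x\cdot x\equiv2$ and
\[
F(\alpha)=5\sg(\alpha\cdot x)-25\,[\alpha\equiv x]+25\,[\alpha\equiv-x].
\]
Up to signed permutations, $x$ is $(1,1,0,0)$, $(2,2,2,0)$ or $(2,1,1,1)$. The reflection in $(1,1,1,1)^\perp$ shows that the last two are equivalent under $F_4$ modulo $5$. Two cases remain.
\begin{itemize}
\item Let $x=(1,1,0,0)$. The roots with $\sg(\alpha\cdot x)=1$ are $x$ itself and eight roots with sum $4x$. Hence $\sum F(\alpha)\alpha=5\cdot10x-50x=0$.
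\item Let $x=(2,2,2,0)$. The roots with $\sg(\alpha\cdot x)=1$ are the $e_i\pm e_4$ and the $-e_i-e_j$, with $i,j\leq3$. Their sum is zero, and again $\sum F(\alpha)\alpha=0$.
\end{itemize}
So $W/N$ acts on $\Omega\times\ZZ$.

Finally, let $y$ be the dominant vector in the $F_4$-orbit of $(3,1,0,0)$, so that $\frac12|y|^2\equiv0$. The positive values of $m=\alpha\cdot y$ are
\[
4,\ 3,3,3,3,\ 2,\ 1,1,1,1.
\]
For each of these roots $\alpha$, the translation $T_y$ inverts the roots $(\alpha;0,j)$ with $-m<j\leq0$.

The partial sums $S(m)=\sg(1)+\dots+\sg(m)$ equal $0,1,2,1,0$ for $m=0,\dots,4$. Summing over the ten values above gives $\sum S(m-1)=\sum S(m)=10$. Starting from $\omega=\alpha_0$, we find
\[
(0;-1,1)\xrightarrow[-10]{T_y}(-y;-1,1)\xrightarrow[+1]{\rho_0}(-y;1,-1)\xrightarrow[-10]{T_y}(0;1,-1)\xrightarrow[+24]{\rho_0}(0;-1,1),
\]
where the change in $n$ is written under each arrow. Thus $(\rho_0T_y)^2$ sends $(\alpha_0,n)$ to $(\alpha_0,n+5)$, and the orbit is infinite.
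\end{proof}

\section{Finding finite quotients}\label{sec:finite}

Throughout this section, all parameters are at least $12$. By Theorem~\ref{thm:large}, the group $\Gamma=G/N$ acts geometrically on the CAT(0) complex $\bar X=X/N$. By \eqref{eq:table}, each $N_v$ lies in $nD_4$ for some $n\geq12$.

\begin{lemma}\label{lem:hyperbolic}
The group $\Gamma$ is hyperbolic and has no nontrivial finite normal subgroup.
\end{lemma}

\begin{proof}
If $\Gamma$ is not hyperbolic, then $\bar X$ contains an isometrically embedded Euclidean plane \cite[III.H.1.5]{BH}. Away from the vertices, $X\to\bar X$ is a covering. A small circle in the plane around a vertex gives a loop of length $2\pi$ in the link, and this loop lifts to a loop by Corollary~\ref{cor:displacement}.

The plane therefore lifts to $X$. The lift is isometric, because both it and the projection are $1$-Lipschitz. But $X$ is quasi-isometric to the Cayley graph of $W$ with the cosets of the cusp subgroup coned off, and that graph is Gromov hyperbolic~\cite{Farb}. This is a contradiction.

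The fixed set of a finite normal subgroup is nonempty, closed, convex and $\Gamma$-invariant. It therefore contains the unique fixed point of each vertex stabilizer. So the subgroup fixes every vertex, and it is trivial because a toroid group acts faithfully on its torus.
\end{proof}

We now construct walls. From here on, a \emph{mirror} is the fixed set in $X$ of a $W$-conjugate of $\rho_0$. These reflections generate a subgroup of index $6$ in $W$, with complement $\langle\rho_4,\rho_5\rangle$. The mirrors cut $X$ into fundamental domains for this subgroup, which we call \emph{tiles}. Each tile is compact and contains exactly one vertex of $X$.

The mirrors through a vertex $v$ meet its link in the hyperplanes $\alpha\cdot x=k$, where $\alpha$ is a root of $D_4$. The image of one such hyperplane does not separate the torus $E/N_v$, so we will join them in pairs.

Let $\mathcal M$ be the disjoint union of all co-oriented mirrors. The points of $\mathcal M/N$ lying over the image of $v$ correspond to the pairs $(\alpha,k)$ with $k\in\ZZ/m\ZZ$. Here $m\geq12$ is defined by $\alpha\cdot N_v=m\ZZ$, and the co-orientation is given by $\alpha$. Identify
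\[
(\alpha,k)\quad\text{with}\quad(-\alpha,\,-k-\lfloor m/2\rfloor).
\]
This rule is a $\Gamma$-equivariant involution without fixed points. It joins the two hyperplanes bounding the slab $k\leq\alpha\cdot x\leq k+\lfloor m/2\rfloor$. A \emph{wall} is a connected component of the resulting space.

\begin{lemma}\label{lem:walls}
Each wall $Y$ embeds in $\bar X$ as a convex subset. The tiles of $\bar X$ can be given two colours so that the colour changes exactly across $Y$.
\end{lemma}

\begin{proof}
Away from the vertices, $Y\to\bar X$ is a local isometric embedding because mirrors are convex. At a vertex, the link of $Y$ consists of two parallel subtori of $E/N_v$. Their lifts to $E$ are at least six slabs apart, and so at distance at least $\pi$ by Proposition~\ref{prop:width}(1). A geodesic shorter than $\pi$ with its ends on the subtori thus lifts to one with both ends on a single hyperplane, and it lies in that hyperplane.

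Hence the map is a local isometric embedding at the vertices too. As $\bar X$ is CAT(0), it is an isometric embedding \cite[II.4.14]{BH}.

The preimage $\tilde Y$ of $Y$ in $X$ is an $N$-invariant union of mirrors, which meet only at vertices. Colour each tile of $X$ by the parity of the number of these mirrors that separate it from a fixed tile. An element of $N$ either preserves both colours or exchanges them.

Let $g\in N_v$ and let $C$ be a tile at $v$. All mirrors separating $C$ from $gC$ pass through $v$. If $v\in\tilde Y$, then the mirrors of $\tilde Y$ through $v$ form the two families $\alpha\cdot x\equiv k$ and $\alpha\cdot x\equiv k+\lfloor m/2\rfloor$ modulo $m$. Equally many mirrors from each family separate $C$ from $gC$. So $g$ preserves the colours in all cases. The groups $N_v$ generate $N$, and the colouring descends to $\bar X$.
\end{proof}

\begin{prop}\label{prop:special}
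The group $\Gamma$ is virtually compact special.
\end{prop}

\begin{proof}
The walls form a locally finite $\Gamma$-invariant family. Let $D$ exceed the diameter of a tile, and let $\gamma$ be a geodesic in $\bar X$.

Any subsegment of $\gamma$ of length $3D$ contains a segment $\gamma'$, with no vertex in its interior, that either has length $D$ or joins two vertices. Lift $\gamma'$ to a geodesic of $X$. Its endpoints lie in no common tile, so some mirror separates them strictly.

Let $Y$ be a wall containing the image of this mirror. Then $\gamma$ passes from one side of $Y$ to the other within $\gamma'$. Since $Y$ is convex, $\gamma$ meets it nowhere else. So $Y$ separates the endpoints of $\gamma$, and non-overlapping subsegments give different walls.

Two points at distance $d$ are therefore separated by at least $\lfloor d/3D\rfloor$ walls. The result follows from Lemma~\ref{lem:hyperbolic} and Theorem~\ref{thm:special}(1),(2).
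\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is given by Lemma~\ref{lem:hyperbolic} and Proposition~\ref{prop:special}. In particular, $\Gamma$ is infinite and residually finite.

The proper standard parabolic subgroups of $\Gamma$ are finite. Hence $\Gamma$ has normal subgroups $H_0$ of arbitrarily large finite index that meet every product of three of them trivially. This is the three-factor avoidance condition of~\cite{PT}.

By \cite[Theorem A and Section 3]{PT}, for every $H\leq H_0$ the quotient $\PP/H$ is a polytope with the same proper residues as $\PP$. It has $[\Gamma:H]$ flags and automorphism group $N_\Gamma(H)/H$. Taking $H=H_0$ gives infinitely many finite regular polytopes.

Now let $C_J$ be a subgroup of index two as in the statement. Such a subgroup exists for $J=\emptyset$, because all defining relations of $\Gamma$ have even length. We may assume that $H_0\leq C_J$. Choose a distinguished generator $r\notin C_J$.

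The group $\Gamma$ is non-elementary, since an infinite virtually cyclic group with no nontrivial finite normal subgroup is cyclic or dihedral. As in \cite[Section 5]{PT}, Lemma~\ref{lem:hyperbolic} and \cite[Corollary 5.7]{Hull} provide an element $a\in C_J$ of infinite order whose maximal elementary subgroup in $\Gamma$ is $\langle a\rangle$. Put $b=rar$. If some $g\in C_J$ conjugated a nontrivial power of $a$ to a power of $b$, then $gr$ would lie in $\langle a\rangle\leq C_J$, which is impossible.

Apply Theorem~\ref{thm:special}(3) to $C_J$, with $e=[\Gamma:H_0]$ and $e'=2e$. Let $H$ be the intersection of $H_0$ with the kernel of the resulting finite quotient. Then $H$ is normal of finite index in $C_J$, and $a$ and $b$ have orders $\kappa e$ and $2\kappa e$ in $C_J/H$.

Since $r$ conjugates $a$ to $b$, it does not normalize $H$. Thus $N_\Gamma(H)=C_J$, and $\PP/H$ is a finite polytope of class $2_J$. Letting the index of $H_0$ grow gives infinitely many of them.
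\end{proof}

\end{document}
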